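\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[citecolor=black,linkcolor=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\Av}{\operatorname{Av}}

\title{Plateau laws for simple polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stationary cone over the $(n-2)$-skeleton of a simplicial prism in $\R^n$ is Almgren minimizing if and only if $n\geq 5$. This completes, in every dimension, the list of minimizing polyhedral hypercones which have only simplex-type singularities away from the vertex. We also show that the cone over the skeleton of the six-dimensional cube remains minimizing when contact between opposite chambers costs nothing.
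\end{abstract}

\maketitle

\section{Introduction}

By Taylor's theorem \cite{Taylor}, the singularities of a soap film in $\R^3$ are modeled on the regular triangle and the regular tetrahedron. Finding the singularities which occur in higher dimensions is a long-standing problem, cf.\ \cite{SM,Valfells}.

Consider the polyhedral hypercones whose singularities away from the vertex are all modeled on regular simplices. For $n\geq 5$ there are, apart from cylinders, only three of them in $\R^n$: the cones over the skeleta of a simplex, of a cube, and of a simplicial prism \cite{Blind,Sullivan}. Lawlor and Morgan \cite{LM} proved that the first is minimizing, and Brakke \cite{Brakke} proved that the second is minimizing for $n\geq 4$. The third is not minimizing in $\R^3$, and in $\R^4$ it was discarded by a numerical computation \cite{Valfells}. To our knowledge the literature does not decide it for any $n\geq 5$. We show here that it is minimizing in all these dimensions.

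\subsection{Main theorem}
Throughout the paper $m:=n-1$.

\begin{definition}[Almgren minimizing sets, cf.\ \cite{Almgren}]\label{d:minimizing}
A closed set $E\subset\R^n$ with locally finite $\Ha^m$ measure is {\em minimizing} if
\[
\Ha^m(E\cap B)\leq \Ha^m(\Phi(E)\cap B)
\]
whenever $B$ is a closed ball and $\Phi:\R^n\to\R^n$ is a Lipschitz map which sends $B$ into itself and fixes every point outside $B$.
\end{definition}

Let $P\subset\R^n$ be a convex polytope with vertices $c_i$, all of whose edges have length $1$. Its support function is $h(z):=\max_i\langle c_i,z\rangle$. The {\em chamber} $V_i$ is the open convex cone where only $c_i$ attains the maximum, and we set
\[
E_P:=\R^n\setminus\bigcup_i V_i\, .
\]
If the origin is interior to $P$, then $E_P$ is the cone over the $(n-2)$-skeleton of the polar polytope $\{h\leq 1\}$. We will be concerned with three examples.
\begin{itemize}
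\item If $P$ is a regular simplex of dimension $k\in\{1,\dots,n\}$, we call $E_P$ a {\em simplex cone}. For $n=3$ these are the three cones of Taylor's theorem.
\item If $P$ has vertices $\pm e_1/\sqrt2,\dots,\pm e_n/\sqrt2$, then $E_P$ is the {\em cube cone} $Q_n$.
\item If $P$ consists of two regular $n$-simplices glued along a facet, then $E_P$ is the {\em prism cone} $\Pi_n$. It has $n+2$ chambers. It is the cone over the skeleton of a right prism of height $\sqrt{2/(n(n+1))}$, whose base is a regular simplex with unit edges.
\end{itemize}

\begin{definition}[Simple cones]
A nonempty closed cone $E\neq\{0\}$ is {\em simple} if near every $z\in E\setminus\{0\}$ it coincides with $z+S$ for some simplex cone $S$.
\end{definition}

\begin{theorem}\label{t:main}
Let $n\geq 3$. A simple cone in $\R^n$ is minimizing if and only if it is congruent to
\begin{itemize}
\item[(a)] a simplex cone; or
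\item[(b)] the cube cone $Q_n$, with $n\geq 4$; or
\item[(c)] the prism cone $\Pi_n$, with $n\geq 5$.
\end{itemize}
\end{theorem}

The new cones are those in (c). For $n\leq 4$ every minimizing polyhedral hypercone is simple, cf.\ \cite{Taylor,Valfells}. For $n\geq 5$ simplicity is a real restriction, and we make no claim about cones which are not simple.

Brakke \cite{Brakke} also proved that for $n\geq 7$ the cone $Q_n$ is minimizing even if opposite chambers are regarded as a single one. Our method gains one dimension. The notion of minimizing partition is recalled in Section \ref{s:sketch}.

\begin{theorem}\label{t:cube}
For $n\geq 6$ the $n$ double cones $\{z:\ |z_a|>|z_b| \text{ for all } b\neq a\}$, $a=1,\dots,n$, form a minimizing partition of $\R^n$.
\end{theorem}

We do not know whether Theorem \ref{t:cube} holds for $n=5$.

\subsection{The main idea}
The constant vector fields $c_i$ almost calibrate $\Pi_n$. All the distances $|c_i-c_j|$ equal $1$, except the one between the two apexes, which exceeds $\sqrt2$. A competitor can therefore save area only by bringing the top and the bottom chambers into contact, and to do so it must tilt their walls. In $\R^4$ the saving is larger than the price of the tilt.

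For $n\geq 5$ we merge the top and the bottom chambers of a competitor into one set $U$. The other chambers can be eliminated with constant fields, and what remains is an anisotropic perimeter of $U$. We cut $U$ by horizontal hyperplanes and apply the Wulff inequality on each of them, with an anisotropy which depends on the height and on the volume of the slice. Minimality then follows from an ordinary differential inequality.

The Wulff inequality sees only volumes. For this reason the simplex enters the differential inequality through the mean square distance of its boundary from its center, rather than through its squared circumradius, which is $m$ times larger. This is what allows us to reach the optimal dimension.

\subsection{Sketch of the proof}\label{s:sketch}
The following proposition lists the candidates. It is known, and in Section \ref{s:dual} we explain how it follows from \cite{Blind,BB}.

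\begin{proposition}\label{p:list}
Let $n\geq 4$ and let $E\subset\R^n$ be a simple cone. Then $E$ is congruent to a simplex cone, to $Q_n$, or to $\Pi_n$, unless $n=4$ and $E=E_P$, where $P$ is the $600$-cell or the bipyramid with unit edges over a regular icosahedron.
\end{proposition}

To state the slicing inequality we write points of $\R^n=\R^m\times\R$ as $(x,t)$, vectors as $\nu=(\nu',\nu_t)$, and horizontal slices as $U_t:=\{x:(x,t)\in U\}$. We denote Lebesgue measure by $|\cdot|$ and averages by $\Av$. Let $C\subset\R^m$ be a convex body which contains the origin, possibly on its boundary. We set
\[
p(y):=\inf\{r>0:\ y\in rC\}\in[0,\infty]\, ,\qquad \Lambda(C):=\frac{m+2}{m}\,\Av_C |x|^2\, .
\]
For $\gamma,\varphi\in[0,1]$ we define the compact convex set
\[
K_\gamma:=\{y\in\R^m:\ |y|^2+2p(y)+\gamma^2\leq 1\}
\]
and the nonnegative function
\begin{equation}\label{e:Psi}
\Psi(\nu):=\max\big\{\langle y,\nu'\rangle-(\gamma-\varphi)\nu_t:\ \varphi\leq\gamma\leq 1,\ y\in K_\gamma\big\}\, .
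\end{equation}

\begin{proposition}[Slicing inequality]\label{p:slicing}
Let $m\geq 3$, $\Lambda:=\Lambda(C)$, and $\varphi\in[0,1]$. Assume one of the following:
\begin{itemize}
\item[(i)] $\displaystyle 1-\varphi\leq\frac{2m(m-2)}{m^2+4\Lambda}$;
\item[(ii)] $\varphi=0$ and $\displaystyle \frac{(\Lambda+1)\pi^2}{4m^2}+\frac{\pi}{m}\leq 1$.
\end{itemize}
Let $U\subset\R^m\times(0,T)$ be a bounded set of finite perimeter, with outer normal $\nu$, such that $U_t=tC$ (up to null sets) for $t$ close to $T$. Then
\[
\int_{\partial^*U\cap\{0<t<T\}}\Psi(\nu)\,d\Ha^m\geq(1-\varphi)\,|C|\,T^m\, .
\]
\end{proposition}

This is proved in Section \ref{s:slicing}, and in Section \ref{s:partitions} we apply it to partitions. Let $\Omega=(\Omega_i)$ be a finite partition of $\R^n$, up to null sets, into sets of locally finite perimeter. Its interfaces are $\Sigma_{ij}:=\partial^*\Omega_i\cap\partial^*\Omega_j$, and its energy in a bounded open set $Z$ is
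\[
\En(\Omega;Z):=\sum_{i<j}\Ha^m(\Sigma_{ij}\cap Z)\, .
\]
A partition $V$ is {\em minimizing} if $\En(V;Z)\leq\En(\Omega;Z)$ for every $Z$ and every $\Omega$ which agrees with $V$ outside a compact subset of $Z$.

\begin{proposition}\label{p:partitions}
The chambers of each of the cones (a)--(c) form a minimizing partition.
\end{proposition}

The remaining candidates are excluded in Section \ref{s:competitors} by explicit deformations.

\begin{proposition}\label{p:four}
Let $P\subset\R^4$ be the bipyramid over a tetrahedron, the bipyramid over an icosahedron, or the $600$-cell, with unit edges. Then $E_P$ is not minimizing.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
A minimizing simple cone belongs to the list, by \cite{Taylor} if $n=3$ and by Propositions \ref{p:list} and \ref{p:four} if $n\geq 4$.

Conversely, let $E$ be in the list, with chambers $V_i$, and let $\Phi$ and $B$ be as in Definition \ref{d:minimizing}. For $z\notin\Phi(E)$ consider the Brouwer degrees $d_i(z):=\deg(\Phi,V_i,z)$. They are locally constant, their sum is $1$, and $d_i=\mathbf 1_{V_i}$ outside $B$. Let $\Omega_i$ be the set of those $z\notin\Phi(E)$ for which $i$ is the first index with $d_i(z)>0$. The sets $\Omega_i$ are open and their boundaries lie in $\Phi(E)$, which has locally finite $\Ha^m$ measure. So they have locally finite perimeter \cite[Proposition 3.62]{AFP}, and the interfaces $\Sigma_{ij}$ are disjoint subsets of $\Phi(E)$. If $Z$ is an open ball containing $B$, Proposition \ref{p:partitions} gives
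\[
\Ha^m(E\cap Z)=\En(V;Z)\leq\En(\Omega;Z)\leq\Ha^m(\Phi(E)\cap Z)\, .
\]
Since $\Phi(E)\setminus B=E\setminus B$, the cone $E$ is minimizing.
\end{proof}

\subsection{Relation with earlier work}
What is new here is Proposition \ref{p:slicing} and the reduction to it in Section \ref{s:partitions}. The sources of the other ingredients are as follows.
\begin{itemize}
\item Lemma \ref{l:identity} is the paired calibration identity of Lawlor and Morgan \cite{LM} and Brakke \cite{Brakke}. The minimality of (a) and (b) is due to them; we include the proofs because they take only a few more lines. The upper half of $\Pi_n$ was studied with constant paired calibrations by Cavallotto \cite{Cavallotto}, as a cone with sliding boundary.
\item Letting a calibration decay away from a cone, along a profile which solves a first order differential inequality, is the idea of Lawlor's criterion \cite{Lawlor91}. Brakke's nonconstant fields for $Q_n$ are in the same spirit. Slicing as a way of proving minimality was developed by Lawlor \cite{Lawlor98}, and the use of an isoperimetric inequality on each slice goes back to Schwarz symmetrization.
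\item The list in $\R^4$ was found by Brakke in an unpublished manuscript of 1993 and by Valfells \cite{Valfells}. In \cite{Valfells} the two bipyramids are excluded with the Surface Evolver, whereas Section \ref{s:competitors} can be checked by hand. The radial projection used there is the one of \cite{Valfells}.
\item Our competitor for $\Pi_4$ moves walls until they collide, and compares the area saved in the collision with the Dirichlet energy of a cutoff. De Lellis and Glaudo use this technique in $\R^3$ \cite[Section 2]{DLG}, where the cost of the cutoff can be made arbitrarily small. In $\R^4$ the two terms are comparable and have to be computed.
\end{itemize}

\section{The slicing inequality}\label{s:slicing}

We use two classical results. The first is the Wulff inequality \cite[Theorem 20.8]{Maggi}: if $K\subset\R^m$ is a nonempty compact convex set with support function $h_K$, and $A\subset\R^m$ is a bounded set of finite perimeter, then
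\begin{equation}\label{e:Wulff}
\int_{\partial^*A}h_K(\nu_A)\,d\Ha^{m-1}\geq m\,|K|^{1/m}|A|^{1-1/m}\, .
\end{equation}
Neither side changes if we translate $K$, so the position of the origin is irrelevant.

The second is the slicing theorem for sets of finite perimeter \cite[Theorem 18.11]{Maggi}: for almost every $t$ the slice $U_t$ has finite perimeter, its reduced boundary is $(\partial^*U)_t$ up to an $\Ha^{m-1}$-null set, and its outer normal is $\nu'/|\nu'|$.

\subsection{Proof of Proposition \ref{p:slicing}}

{\bf Step 1. The volume of $K_\gamma$.} We claim that, for $r\geq 0$ and $\gamma\in[0,1]$,
\begin{equation}\label{e:volume}
\Lambda r^2+2r+\gamma^2\leq 1\qquad\Longrightarrow\qquad |K_\gamma|\geq r^m|C|\, .
\end{equation}
Let $x$ be uniformly distributed in $C$ and put $\omega:=x/p(x)$. Then $p(x)$ is independent of $\omega$ and has density $ms^{m-1}$ on $[0,1]$. Hence $\Av p^2=\frac{m}{m+2}$ and $\Av|\omega|^2=\Lambda$.

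Set $\eta:=1-\gamma^2$ and let
\[
\varrho(s):=\frac{\eta}{1+\sqrt{1+s\eta}}
\]
be the nonnegative root of $s\varrho^2+2\varrho=\eta$. The ray through $\omega$ leaves $C$ at $\omega$, and it leaves $K_\gamma$ at $\varrho(|\omega|^2)\,\omega$. Polar coordinates therefore give $|K_\gamma|=|C|\Av\varrho(|\omega|^2)^m$. The function $\varrho$ is convex, because its denominator is positive and concave, and so is $\varrho^m$. By Jensen's inequality $|K_\gamma|\geq|C|\,\varrho(\Lambda)^m$, and the assumption in \eqref{e:volume} says that $r\leq\varrho(\Lambda)$.

\medskip

{\bf Step 2. The profile.} We claim that there is a concave nondecreasing $g\in C^1([0,\infty))$, with $g(0)=\varphi$ and $g=1$ on $[1,\infty)$, such that $G:=g'/m$ satisfies
\begin{equation}\label{e:ODE}
\Lambda G(\tau)^2+2G(\tau)+\big(g(\tau)-\tau G(\tau)\big)^2\leq 1\qquad\text{for all $\tau\geq 0$.}
\end{equation}
It suffices to define $g$ on $[0,1]$, with $g(1)=1$ and $g'(1)=0$.

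In case (i) set $\kappa:=1-\varphi$, $\sigma:=1-\tau$, and $g:=1-\kappa\sigma^2$. Then $G=2\kappa\sigma/m$ and $g-\tau G=1-\beta$, where
\[
0\leq\beta:=\kappa\sigma\Big(\sigma+\frac{2\tau}{m}\Big)\leq\kappa\sigma\, .
\]
Since $2G-2\beta=-2\kappa\sigma^2(1-\frac2m)$, we find
\[
\Lambda G^2+2G+(1-\beta)^2-1\leq\kappa\sigma^2\Big[\kappa\Big(1+\frac{4\Lambda}{m^2}\Big)-2\Big(1-\frac2m\Big)\Big]\leq 0\, .
\]

In case (ii) set $g:=\sin\frac{\pi\tau}{2}$ and $f:=\cos\frac{\pi\tau}{2}$, so that $G=\frac{\pi}{2m}f$. By convexity $\tan\frac{\pi\tau}{4}\leq\tau$ on $[0,1]$, which is equivalent to $1-\tau g\leq f$. The left hand side of \eqref{e:ODE} is then
\[
g^2+(\Lambda+\tau^2)G^2+2G(1-\tau g)\leq g^2+f^2\Big[\frac{(\Lambda+1)\pi^2}{4m^2}+\frac\pi m\Big]\leq 1\, .
\]

In both cases concavity gives $\tau g'\leq g-\varphi$, and hence
\begin{equation}\label{e:range}
\varphi\leq g-\tau G\leq 1\, .
\end{equation}

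\medskip

{\bf Step 3. A potential.} For $v>0$ and $t>0$ let
\[
\tau:=t\,(|C|/v)^{1/m}\, ,\qquad F(v,t):=v\,\big(g(\tau)-\varphi\big)\, .
\]
When $v\leq|C|t^m$ we have $F=(1-\varphi)v$. We use this formula also for $v\leq 0$, and obtain a $C^1$ function on $\R\times(0,\infty)$. For $v\geq 0$,
\begin{equation}\label{e:derivatives}
\partial_vF=g(\tau)-\tau G(\tau)-\varphi\, ,\qquad \partial_tF=m\,G(\tau)\,|C|^{1/m}v^{1-1/m}\, ,
\end{equation}
where at $v=0$ we take any $\tau\geq 1$.

The function $v(t):=|U_t|$ is bounded, and for $\zeta\in C^1_c(0,T)$ the divergence theorem gives $\int v\zeta'\,dt=\int_{\partial^*U}\zeta\,\nu_t\,d\Ha^m$. So $v\in BV(0,T)$ and
\begin{equation}\label{e:Dv}
\int_{(0,T)}\zeta\,dDv=-\int_{\partial^*U\cap\{0<t<T\}}\zeta(t)\,\nu_t\,d\Ha^m
\end{equation}
for every bounded Borel function $\zeta$. Let $v^\pm$ be the one-sided limits of $v$ and define
\[
\gamma(t):=\varphi+\int_0^1\partial_vF\big(sv^+(t)+(1-s)v^-(t),\,t\big)\,ds\, .
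\]
By \eqref{e:range} we have $\varphi\leq\gamma(t)\leq 1$ for every $t$.

We apply the chain rule in $BV$ \cite[Theorem 3.96]{AFP} to $t\mapsto F(v(t),t)$. This function tends to $(1-\varphi)|C|T^m$ as $t\uparrow T$. It tends to $0$ as $t\downarrow 0$, because $0\leq F\leq g'(0)\,t\,|C|^{1/m}v^{1-1/m}$. Therefore
\begin{equation}\label{e:chain}
(1-\varphi)|C|T^m=\int_{(0,T)}(\gamma-\varphi)\,dDv+\int_0^T\partial_tF(v(t),t)\,dt\, .
\end{equation}

\medskip

{\bf Step 4. Conclusion.} Except for countably many $t$ we have $\gamma(t)=g(\tau)-\tau G(\tau)$, where $\tau$ corresponds to $(v(t),t)$. By \eqref{e:ODE} and \eqref{e:volume} it follows that $|K_{\gamma(t)}|\geq G(\tau)^m|C|$. Thus \eqref{e:derivatives} and \eqref{e:Wulff} yield, for almost every $t$,
\[
\partial_tF(v(t),t)\leq m\,|K_{\gamma(t)}|^{1/m}|U_t|^{1-1/m}\leq\int_{\partial^*U_t}h_{K_{\gamma(t)}}(\nu_{U_t})\,d\Ha^{m-1}\, .
\]
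We integrate in $t$, using the slicing theorem and the coarea formula on $\partial^*U$, whose coarea factor is $|\nu'|$. Together with \eqref{e:Dv} and \eqref{e:chain} this gives
\[
(1-\varphi)|C|T^m\leq\int_{\partial^*U\cap\{0<t<T\}}\Big(h_{K_{\gamma(t)}}(\nu')-(\gamma(t)-\varphi)\nu_t\Big)\,d\Ha^m\, .
\]
By \eqref{e:Psi} the integrand is at most $\Psi(\nu)$. \qed

\section{Merging opposite chambers}\label{s:partitions}

This section contains the proofs of Proposition \ref{p:partitions} and Theorem \ref{t:cube}. We denote by $\nu_{ij}$ the unit normal to $\Sigma_{ij}$ which points from $\Omega_i$ into $\Omega_j$. Given vectors $b_i\in\R^n$ and weights $\theta_{ij}\geq 0$, we set
\[
\En_\theta(\Omega):=\sum_{i<j}\theta_{ij}\Ha^m(\Sigma_{ij}\cap Z)\, ,\qquad
\De(\Omega):=\sum_{i<j}\int_{\Sigma_{ij}\cap Z}\big(\theta_{ij}-\langle b_j-b_i,\nu_{ij}\rangle\big)\,d\Ha^m\, .
\]
The weights are all equal to $1$ unless we specify otherwise.

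\begin{lemma}[Paired calibration identity \cite{LM,Brakke}]\label{l:identity}
If $\Omega$ and $V$ agree outside a compact subset of $Z$, then $\En_\theta(\Omega)-\En_\theta(V)=\De(\Omega)-\De(V)$.
\end{lemma}

\begin{proof}
The difference $\En_\theta(\Omega)-\De(\Omega)$ is the value on $Z$ of the measure $\operatorname{div}\sum_i b_i\mathbf 1_{\Omega_i}$. It is the same for $\Omega$ and $V$, because $\sum_ib_i(\mathbf 1_{\Omega_i}-\mathbf 1_{V_i})$ has compact support in $Z$.
\end{proof}

If $V$ is the partition into the chambers of $E_P$, then $\nu_{ij}=c_j-c_i$ on every interface. Thus the choice $b_i=c_i$ gives $\De(V)=0$. For a simplex cone it also gives $\De(\Omega)\geq 0$, which proves Proposition \ref{p:partitions} in case (a). Moreover $\Delta h$ is the restriction of $\Ha^m$ to $E_P$. So, for every convex polytope $K$ containing the origin in its interior,
\begin{equation}\label{e:flux}
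\Ha^m(E_P\cap K)=\int_{\partial K}\langle\nabla h,\nu_K\rangle\,d\Ha^m\, .
\end{equation}

\subsection{The prism}\label{s:prism}

{\bf Setup.} Let $a_0,\dots,a_m\in\R^m$ be the vertices of a regular simplex with unit edges, centered at the origin. Then
\[
|a_j|^2=R^2:=\frac{m}{2(m+1)}\, ,\qquad \langle a_i,a_j\rangle=-\frac{1}{2(m+1)}\quad\text{for $i\neq j$.}
\]
The vertices of the bipyramid are $c_j:=(a_j,0)$ and $c_\pm:=(0,\pm H)$, where
\[
H^2:=1-R^2=\frac{m+2}{2(m+1)}\, .
\]
Let $q(x):=\max_j\langle a_j,x\rangle$ and $C:=\{q\leq H\}$, so that $p=q/H$. The slice of $V_+$ at height $t>0$ is the interior of $tC$. We set $\varphi:=\frac1{2H}$ and, for the rest of this subsection, we assume $m\geq 4$.

\medskip

{\bf Step 1. The constants.} The vertices of $C$ are $v_j=-2(m+1)Ha_j$. They sum to zero and $|v_j|^2=m(m+2)$. The mean of $|x|^2$ over a $k$-simplex with vertices $v_j$ is
\[
\frac{\sum_j|v_j|^2+|\sum_jv_j|^2}{(k+1)(k+2)}\, .
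\]
Hence $\Av_C|x|^2=m$ and $\Lambda(C)=m+2$. Since $H^2\leq\frac35<\frac{25}{36}$, we get
\[
1-\varphi<\frac25\leq\frac{2m(m-2)}{m^2+4m+8}\, ,
\]
the second inequality being equivalent to $(2m+1)(m-4)\geq 0$. So condition (i) of Proposition \ref{p:slicing} holds.

\medskip

{\bf Step 2. Reduction to one set.} Let $\Omega$ agree with $V$ outside a compact set. We enclose this set in a cylinder $Z:=\{|x|<L,\ |t|<T\}$, with $L$ so large that $TC\subset\{|x|<L\}$. We choose
\[
b_j:=c_j\quad\text{for $0\leq j\leq m$,}\qquad b_\pm:=\big(0,\pm\tfrac12\big)\, .
\]
Since $|b_+-b_-|=1$ and $|b_i-b_j|=1$ for $0\leq i<j\leq m$, the corresponding terms of $\De(\Omega)$ are nonnegative. The other interfaces $\Sigma_{\pm,j}$ make up the reduced boundary of $U:=\Omega_+\cup\Omega_-$. If $\nu$ is the outer normal of $U$, we conclude that
\begin{equation}\label{e:one-set}
\De(\Omega)\geq\int_{\partial^*U\cap Z}\Big(1-q(\nu')-\tfrac12|\nu_t|\Big)\,d\Ha^m\, .
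\end{equation}

For the partition $V$ only the boundaries of $V_\pm$ contribute to $\De$. There $\nu=(a_j,\mp H)$ and the integrand is $1-R^2-\frac H2=H^2(1-\varphi)$. Each of the two boundaries has area $|C|T^m/H$ in $Z$, so
\begin{equation}\label{e:cone-value}
\De(V)=2H(1-\varphi)|C|T^m\, .
\end{equation}

\medskip

{\bf Step 3. Conclusion.} Let $\varphi\leq\gamma\leq 1$ and $y\in K_\gamma$. Since $\langle a_j,y\rangle\leq Hp(y)$, we have
\[
|Hy+a_j|^2+H^2\gamma^2\leq H^2\big(|y|^2+2p(y)+\gamma^2\big)+R^2\leq 1
\]
for every $j$. By the Cauchy--Schwarz inequality, $H\langle y,\nu'\rangle+q(\nu')+H\gamma|\nu_t|\leq 1$ for every unit vector $\nu$. As $H\varphi=\frac12$, this means that
\[
1-q(\nu')-\tfrac12|\nu_t|\geq H\big(\langle y,\nu'\rangle+(\gamma-\varphi)|\nu_t|\big)\, .
\]
So the integrand of \eqref{e:one-set} is at least $H\Psi(\nu',\pm\nu_t)\geq 0$, for both choices of the sign. We apply Proposition \ref{p:slicing} to $U\cap Z\cap\{t>0\}$ and to the mirror image of $U\cap Z\cap\{t<0\}$; neither set reaches the lateral boundary of $Z$. We obtain
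\[
\De(\Omega)\geq 2H(1-\varphi)|C|T^m\, .
\]
By \eqref{e:cone-value} and Lemma \ref{l:identity}, Proposition \ref{p:partitions} holds in case (c). \qed

\subsection{The cube}

{\bf Setup.} Label the chambers of $Q_n$ by $\pm1,\dots,\pm n$, with $c_{\pm a}=\pm e_a/\sqrt2$. We give weight $\theta$ to the pairs $\{a,-a\}$ and weight $1$ to all the others. We prove that $V$ minimizes $\En_\theta$ in two cases. The case $\theta=1$, $m\geq 3$ is Proposition \ref{p:partitions} for (b). The case $\theta=0$, $m\geq 5$ is Theorem \ref{t:cube}, because the $a$-th chamber of a competitor in that theorem can be split along $\{z_a=0\}$ at no cost.

Let $\Omega$ agree with $V$ outside a compact subset of $Z:=(-T,T)^n$. We set
\[
\varphi:=\theta/\sqrt2\, ,\qquad b_i:=\varphi c_i\, ,\qquad C:=[0,1]^m\, ,\qquad U_a:=\Omega_a\cup\Omega_{-a}\, .
\]

\medskip

{\bf Step 1. The constants.} We have $\Lambda(C)=\frac{m+2}{3}$. If $\theta=1$ and $m\geq 3$, then $15m^2-40m-8>0$, and hence
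\[
1-\varphi<\frac13<\frac{2m(m-2)}{m^2+4\Lambda}\, .
\]
If $\theta=0$ and $m\geq 5$, then
\[
\frac{(\Lambda+1)\pi^2}{4m^2}+\frac\pi m=\frac{(m+5)\pi^2}{12m^2}+\frac\pi m\leq\frac{\pi^2}{30}+\frac\pi5<0.96\, .
\]
So Proposition \ref{p:slicing} applies in both cases.

\medskip

{\bf Step 2. Sharing an interface.} Since $|b_a-b_{-a}|=\theta$, opposite pairs give nonnegative contributions to $\De(\Omega)$. Thus, if $\nu$ is the outer normal of $U_a$,
\begin{equation}\label{e:cube-reduction}
\sqrt2\,\De(\Omega)\geq\sum_{1\leq a<b\leq n}\int_{\partial^*U_a\cap\partial^*U_b\cap Z}\Big(\sqrt2-\varphi|\nu_a|-\varphi|\nu_b|\Big)\,d\Ha^m\, .
\end{equation}
Let $\Psi_a$ be the function \eqref{e:Psi} with $z_a$ in the role of $t$. We claim that, for $|\nu|=1$,
\begin{equation}\label{e:sharing}
\sqrt2-\varphi|\nu_a|-\varphi|\nu_b|\geq\Psi_a(\nu)+\Psi_b(-\nu)\, .
\end{equation}
Let $(y,\gamma)$ and $(\bar y,\bar\gamma)$ attain the two maxima on the right. We regard $y$ and $\bar y$ as vectors of $\R^n$ with $y_a=\bar y_b=0$. Then
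\[
\Psi_a(\nu)+\Psi_b(-\nu)+\varphi|\nu_a|+\varphi|\nu_b|=\langle y-\bar y-se_a+\bar se_b,\ \nu\rangle
\]
for some $s\in\{\gamma,\gamma-2\varphi\}$ and $\bar s\in\{\bar\gamma,\bar\gamma-2\varphi\}$. Note that $|s|\leq\gamma\leq 1$ and $|\bar s|\leq\bar\gamma\leq 1$. The coordinates of $y$ lie in $[0,p(y)]$ and those of $\bar y$ lie in $[0,p(\bar y)]$. In particular $\langle y,\bar y\rangle\geq 0$, and
\begin{align*}
|y-\bar y-se_a+\bar se_b|^2&=|y-\bar y|^2+s^2+\bar s^2+2s\bar y_a+2\bar sy_b\\
&\leq\big(|y|^2+2p(y)+\gamma^2\big)+\big(|\bar y|^2+2p(\bar y)+\bar\gamma^2\big)\leq 2\, .
\end{align*}
This proves \eqref{e:sharing}.

\medskip

{\bf Step 3. Conclusion.} By \eqref{e:sharing} the integrand of \eqref{e:cube-reduction} is nonnegative, and the contribution of $O:=(0,T)^n$ is at least
\[
\sum_{a=1}^n\int_{\partial^*U_a\cap O}\Psi_a(\nu_{U_a})\,d\Ha^m\, .
\]
Apply Proposition \ref{p:slicing} to $U_a\cap O$. In the slab $\{0<z_a<T\}$, the part of its reduced boundary outside $O$ lies in the hyperplanes $\{z_b=0\}$ with $b\neq a$. There the outer normal is $-e_b$, and $\Psi_a(-e_b)=0$. So each of the $n$ integrals is at least $(1-\varphi)T^m$.

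By reflection the same bound holds in every orthant, and thus $\sqrt2\,\De(\Omega)\geq 2^nn(1-\varphi)T^m$. On the other hand, by \eqref{e:flux},
\[
\sqrt2\,\De(V)=\sqrt2\,(1-\varphi)\,\Ha^m(Q_n\cap Z)=(1-\varphi)\,2n\,(2T)^m=2^nn(1-\varphi)T^m\, .
\]
Lemma \ref{l:identity} completes the proofs of Proposition \ref{p:partitions} and Theorem \ref{t:cube}. \qed

\section{Three competitors in dimension four}\label{s:competitors}

Here we prove Proposition \ref{p:four}. It is enough to define the deformations on the cone. Indeed a Lipschitz map on the cone which fixes every point outside a bounded set extends to a map as in Definition \ref{d:minimizing}.

\subsection{The tetrahedral prism}
We use the setup of Section \ref{s:prism} with $m=3$, so that $R^2=\frac38$ and $H^2=\frac58$.

\medskip

{\bf Step 1. The deformation.} For $\delta>0$ let
\[
\psi(x):=\big(|x|^{-1}-\delta\big)^+\, ,\qquad w(x):=\frac{(q(x)-\psi(x))^+}{H}\, ,\qquad N_\delta:=\{w=0\}\, .
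\]
The function $w$ is Lipschitz, vanishes near the origin, and equals $q/H$ for $|x|\geq 1/\delta$. For $(x,t)\in\Pi_4$ let $\Phi(x,t)$ be the point of $\{x\}\times[-w(x),w(x)]$ closest to $(x,t)$. This map is Lipschitz and moves only a bounded part of $\Pi_4$. Up to a null set, $\Phi(\Pi_4)$ is the union of the interfaces of the partition
\[
\Omega_\pm:=\{\pm t>w(x)\}\, ,\qquad\Omega_j:=V_j\cap\{|t|<w(x)\}\, .
\]
The chambers $\Omega_+$ and $\Omega_-$ meet along $N_\delta\times\{0\}$. By Lemma \ref{l:identity} with $b_i=c_i$, the change in area is
\begin{equation}\label{e:change}
\Delta_\delta=2\int_{\R^3\setminus N_\delta}\Big(\sqrt{1+|\nabla w|^2}-H-\langle\nabla q,\nabla w\rangle\Big)\,dx-(2H-1)|N_\delta|\, .
\end{equation}

\medskip

{\bf Step 2. Polar coordinates.} Write $x=r\xi$ with $\xi\in\mathbb S^2$, and abbreviate $q=q(\xi)$ and $s=r^{-2}$. The integrand of \eqref{e:change} vanishes for $r>1/\delta$. For $r<1/\delta$ we have $H\nabla w=\nabla q+s\xi$, and the integrand is
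\[
\frac1H\Big(\sqrt{(1+qs)^2+(1-q^2)s^2}-(1+qs)\Big)\leq\frac{(1-q^2)s^2}{2H(1+qs)}=\frac{1-q^2}{2Hr^2(r^2+q)}\, .
\]
As $\delta\downarrow 0$ the sets $N_\delta$ increase to $\{r<q^{-1/2}\}$. Integrating in $r$ we find
\begin{equation}\label{e:two-averages}
\frac{H}{4\pi}\limsup_{\delta\downarrow 0}\Delta_\delta\leq\Av_{\mathbb S^2}\frac{(1-q^2)\arctan q}{\sqrt q}-\frac{H(2H-1)}{3}\Av_{\mathbb S^2}q^{-3/2}\, .
\end{equation}

\medskip

{\bf Step 3. The two averages.} Since $y:=q^2\leq\frac38$, we have
\[
\arctan q\leq q\big(1-\tfrac y3+\tfrac{y^2}5\big)\leq q\big(1-\tfrac y4\big)\, .
\]
Hence the function in the first average is at most
\[
y^{1/4}(1-y)\big(1-\tfrac y4\big)\leq y^{1/4}\big(1-\tfrac{5y}8\big)^2\leq\big(\tfrac8{45}\big)^{1/4}\big(\tfrac89\big)^2<0.52\, .
\]
For $0\leq\lambda\leq R$ the set $\{q>\lambda\}$ is a union of four caps, each of which covers the fraction $\frac12(1-\lambda/R)$ of the sphere. So it covers at most the fraction $2(1-\lambda/R)$. In other words, $q$ is stochastically smaller than a variable uniformly distributed in $[R/2,R]$. Therefore
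\[
\Av_{\mathbb S^2}q^{-3/2}\geq\frac2R\int_{R/2}^R\lambda^{-3/2}\,d\lambda=4(\sqrt2-1)\big(\tfrac83\big)^{3/4}>3.45\, .
\]
Finally $H(2H-1)=\frac54-\sqrt{5/8}>0.459$. So the right hand side of \eqref{e:two-averages} is less than $0.52-0.527<0$, and $\Pi_4$ is not minimizing. \qed

\subsection{The \texorpdfstring{$120$}{120}-cell and the dodecahedral prism}
Let $K$ be a convex polytope containing the origin in its interior, and pick a point of a chamber $V_i$ interior to $K$. Project $E_P\cap K$ radially from this point onto $\partial K$, leaving the rest of $E_P$ fixed. This map is Lipschitz and, since $V_i$ is convex, its image avoids $V_i$. By \eqref{e:flux}, if $E_P$ is minimizing then
\begin{equation}\label{e:pop}
\int_{\partial K}\langle\nabla h,\nu_K\rangle\,d\Ha^3\leq\Ha^3(\partial K\setminus V_i)\, .
\end{equation}

If $P$ is the $600$-cell centered at the origin, we take for $K$ the $120$-cell $\{h\leq 1\}$. The integrand is then the circumradius of $P$, namely $\frac{1+\sqrt5}{2}>1$, and \eqref{e:pop} fails.

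Let now $P$ be the icosahedral bipyramid. Its vertices are $(a_j,0)$, $1\leq j\leq 12$, and $(0,\pm H)$, where
\[
|a_j|^2=R^2:=\frac{5+\sqrt5}{8}\, ,\qquad H^2:=1-R^2\, .
\]
Let $q(x):=\max_j\langle a_j,x\rangle$, and let $D:=\{q\leq 1\}$ be the polar dodecahedron, with faces $D_j$. Then $\{h\leq 1\}=D\times[-1/H,1/H]$. We set $u(x):=\langle a_1,x\rangle$ and test \eqref{e:pop} with $i=1$ and
\[
K:=\{N\leq 1\}\, ,\qquad N(x,t):=h(x,t)-\tfrac12u(x)+\tfrac12H|t|\, .
\]
The function $N$ is convex and $N\geq h/2$, so $K$ is a convex polytope.

\medskip

{\bf Step 1. The facets of $K$.} Let $F$ be a subset of a facet of $\{h\leq 1\}$ on which $\nabla h=c$ and $\nabla N$ is constant. Let $F'$ be its radial image in $\partial K$. Computing in two ways the volume of the cone over $F'$, we get
\[
\Ha^3(F')=\frac{|\nabla N|}{|c|}\int_FN^{-4}\,d\Ha^3\, .
\]
Set
\[
M_j:=\Av_{D_j}\big(1-\tfrac u2\big)^{-3}\, ,\qquad M_j':=\Av_{D_j}\big(\tfrac32-\tfrac u2\big)^{-3}\, .
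\]
On the lateral facets we integrate in $t$ and use $\Ha^2(D_j)/R=|D|/4$. On the top and bottom facets we split $D$ into the cones over its faces and use $\int_0^13s^2(\alpha-\beta s)^{-4}ds=\alpha^{-1}(\alpha-\beta)^{-3}$. In units of $|D|/(3H)$, we find that $\partial K\cap V_j$ and $\partial K\cap(V_+\cup V_-)$ have area $W|\nabla N|$, where
\[
W=M_j-M_j'\quad\text{for $V_j$,}\qquad W=\frac13\sum_{j=1}^{12}M_j'\quad\text{for $V_+\cup V_-$.}
\]
Since $\nu_K=\nabla N/|\nabla N|$, their contributions to the left hand side of \eqref{e:pop} are $W\langle\nabla h,\nabla N\rangle$. Moreover
\begin{align*}
\langle\nabla h,\nabla N\rangle&=R^2-\tfrac12\langle a_1,a_j\rangle\, , & |\nabla N|^2&=\tfrac14+R^2-\langle a_1,a_j\rangle &&\text{on $V_j$,}\\
\langle\nabla h,\nabla N\rangle&=\tfrac32H^2\, , & |\nabla N|^2&=\tfrac14+2H^2 &&\text{on $V_\pm$.}
\end{align*}

\medskip

{\bf Step 2. The numbers.} The quotient $\langle a_1,a_j\rangle/R^2$ takes the values $1$, $\frac1{\sqrt5}$, $-\frac1{\sqrt5}$, $-1$, respectively $1$, $5$, $5$, $1$ times. When it is $\pm1$ we have $u=\pm1$ on $D_j$. When it is $\pm\frac1{\sqrt5}$, the values of $u$ at the consecutive vertices of $D_j$ are $\pm(-\mu,\mu,1,1,\mu)$, with $\mu:=\sqrt5-2$.

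If $\ell$ is affine and positive on a triangle, the mean of $\ell^{-3}$ is the reciprocal of the product of the values of $\ell$ at the vertices. Suppose $\ell$ takes the values $(\ell_0,\ell_1,\ell_2,\ell_2,\ell_1)$ at the vertices of a regular pentagon. Triangulating from the first vertex we obtain
\[
\Av\ell^{-3}=\frac{1}{\ell_0\ell_2}\Big(\frac{1}{\sqrt5\,\ell_2}+\Big(1-\frac1{\sqrt5}\Big)\frac1{\ell_1}\Big)\, .
\]
This gives the following table, rounded to four decimals. The column $\sum W$ is the total over the chambers of each row.
\[
\begin{array}{c|ccccc}
\langle a_1,a_j\rangle/R^2 & M_j & M_j' & \sum W & \langle\nabla h,\nabla N\rangle & |\nabla N|\\ \hline
1 & 8 & 1 & 7 & 0.4523 & 0.5\\
1/\sqrt5 & 2.7212 & 0.5236 & 10.9879 & 0.7023 & 0.8660\\
-1/\sqrt5 & 0.5991 & 0.2045 & 1.9729 & 1.1068 & 1.2486\\
-1 & 0.2963 & 0.125 & 0.1713 & 1.3568 & 1.4349\\ \hline
V_+\cup V_- & & & 1.5885 & 0.1432 & 0.6641
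\end{array}
\]
The left hand side of \eqref{e:pop} is the sum of $W\langle\nabla h,\nabla N\rangle$ over all the rows, which exceeds $13.5$. The right hand side is the sum of $W|\nabla N|$ over all the rows but the first, which is less than $13.3$. So \eqref{e:pop} fails, and Proposition \ref{p:four} is proved. \qed

\section{The polytope of a simple cone}\label{s:dual}

We use the following theorem of R.~Blind and G.~Blind \cite{Blind,BB}; see also Sullivan \cite{Sullivan}, who relates it to soap films. If $n\geq 4$ and all the facets of a convex $n$-polytope are regular simplices, then the polytope is a regular simplex, a regular cross-polytope, a bipyramid over a regular simplex or, when $n=4$, the $600$-cell or a bipyramid over a regular icosahedron.

\subsection{Proof of Proposition \ref{p:list}}
Let $\nu$ be a unit normal to the simple cone $E$, defined $\Ha^m$-almost everywhere. Near every $z\neq 0$ there is a convex piecewise affine function whose distributional Hessian is $\nu\otimes\nu$ times the restriction of $\Ha^m$ to $E$. Indeed we can take a translate of the support function of a regular simplex if $z\in E$, and $0$ otherwise. Two such functions differ locally by an affine function. Since $\R^n\setminus\{0\}$ is simply connected, they can be patched into one locally convex function $h$ on $\R^n\setminus\{0\}$.

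The function $h(z)-\langle\nabla h(z),z\rangle$ is locally constant outside $E$. It does not jump across the flat pieces of $E$, because $\nu\perp z$ there, and the rest of $E$ has codimension at least $2$. So it is constant, and we may assume that it vanishes. Then $h$ is positively $1$-homogeneous and extends continuously to the origin. It is convex on every line which misses the origin, hence convex. By compactness of the unit sphere its gradient takes finitely many values. Thus $h$ is the support function of a polytope $P$, and $E=E_P$.

For $z\neq 0$, the face of $P$ on which $\langle\cdot,z\rangle$ is maximal is the subdifferential $\partial h(z)$. By construction this is a point or a regular simplex with unit edges. If $P$ has empty interior, then $P$ itself is such a face and $E$ is a simplex cone. Otherwise all the facets of $P$ are regular simplices with unit edges, and the theorem quoted above gives the list. \qed

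\end{document}
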